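\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dbl}{\mathbf{DblCat}}
\newcommand{\NV}{\mathbf{NVDblCat}}
\newcommand{\LaxN}{\mathbf{Lax}_N}
\newcommand{\lo}{\mathbf{l}}
\newcommand{\ti}{\mathbf{t}}
\newcommand{\sq}{\mathbf{s}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\To}{\Rightarrow}
\newcommand{\sqto}{\rightsquigarrow}
\newcommand{\vc}{\mathbin{;}}
\newcommand{\skt}{\triangleleft}

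\title[Closed structures for double categories]{Closed structures for virtual double categories \\ and for double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18D15, 18M05, 18M65, 18N10}

\begin{document}

\begin{abstract}
Par\'e's virtual double category of lax functors is an exponential, but most virtual double categories are not exponentiable. We investigate which closed structures exist in its place. We extend Par\'e's construction to an internal hom defined on all normal virtual double categories, and show that it belongs to a closed skew-monoidal structure. Skewness is unavoidable: no closed monoidal structure has modules as the loose morphisms of its internal hom, and no biclosed one has loose morphisms carrying any action at all. For strict double categories, we classify all biclosed monoidal structures. There are sixteen of Gray type, eight exceptional ones, and an explicit proper class in which transformations satisfy no naturality condition with respect to cells.
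\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of category theory depends on an internal hom: we use it to form presheaves, to transpose functors of two variables, and to enrich. For double categories, several candidates are in use. Strict double categories are cartesian closed, and they also admit the Gray tensor product of B\"ohm~\cite{Bohm}. The Yoneda theory of Par\'e~\cite{Pare} requires lax functors, and these assemble only into a \emph{virtual} double category, whose loose morphisms are called modules. Arkor~\cite{Arkor} explained Par\'e's construction in terms of exponentials of virtual double categories. He showed that pseudo double categories are exponentiable, that general virtual double categories are not, and that lax functors give rise to a skew-monoidal structure which is only partially closed. The exponentiable objects have since been characterised by Carlson and Thompson~\cite{CT}; see also Blom, Loubaton and Ruit~\cite{BLR}.

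These results tell us where the cartesian product has a right adjoint. They leave open a more basic question: \emph{which closed structures are there?} For ordinary categories, Foltz, Lair and Kelly~\cite{FLK} proved that there are exactly two biclosed monoidal structures. The purpose of this paper is to address the question for virtual double categories and for double categories.

\subsection*{Internal homs for virtual double categories}

We work with normal virtual double categories, which are those having loose identities. In this setting Par\'e's construction $\LaxN(A,X)$ is literally the exponential $X^A$ whenever $A$ is a pseudo double category. One may hope that the failure of cartesian closure is the fault of the cartesian product, and that some other tensor product has a total internal hom extending $\LaxN$. Our first theorem says how far this hope can be realised.

\begin{theoremA}[Theorems \ref{skew}, \ref{no-monoidal} and \ref{no-action}]
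Consider the category of normal virtual double categories.
\begin{enumerate}
\item It admits a closed skew-monoidal structure, with invertible unitors, whose internal hom $[A,X]$ has the normal functors, transformations and modules as its objects, tight morphisms and loose morphisms. If $A$ is a pseudo double category, then $[A,X] \cong \LaxN(A,X)$.
\item It admits no closed monoidal structure whose internal homs have the normal functors as objects and the modules as loose morphisms.
\item Let $\lo$ be the free loose morphism. For any biclosed monoidal structure, no cell of $\lo \otimes \lo$ lies over either of the two binary cells of $\lo \times \lo$.
\end{enumerate}
\end{theoremA}

A cell as in (3) is what a loose morphism of the internal hom would need in order to interact with the loose morphisms of its domain, as a module or a lax transformation does. Thus (3) rules out any analogue of the Gray tensor product for virtual double categories.

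\subsection*{The classification for double categories}

Once loose morphisms compose, Gray tensor products do exist, and we can give a complete answer. The internal hom of two double categories contains two kinds of transformation, loose and tight, and a classification must account for both and for their interaction.

\begin{theoremB}[Theorem \ref{classification}]
Up to isomorphism, the biclosed monoidal structures on the category of strict double categories are exactly the following.
\begin{enumerate}
\item Sixteen \emph{natural} structures, in which the loose transformations and the tight transformations are, independently, strict, pseudo, lax or oplax.
\item Eight \emph{exceptional} structures, in which transformations are natural only in part.
\item A proper class of \emph{unnatural} structures, indexed by two intervals and two sets.
\end{enumerate}
\end{theoremB}

The list is given in Definition~\ref{list}, and the intervals are determined in Proposition~\ref{intervals}. It reveals a dichotomy. If no naturality is imposed, a transformation may carry any number of structure cells, subject to any system of one-sided inverse laws. But if it carries a non-strict structure cell and satisfies a single nontrivial equation with respect to the cells of its domain, then associativity forces it to be one of the familiar kinds. In particular, we obtain a uniqueness theorem for B\"ohm's tensor product (Corollary~\ref{bohm}).

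\subsection*{Relation to earlier work}

We do not claim the natural structures as new. They include the cartesian product and B\"ohm's product; variants involving lax transformations have been studied by Femi\'c~\cite{Femic1,Femic2}; and their construction follows Gray~\cite{Gray}. The unnatural structures generalise the funny tensor product (cf.~\cite{Weber}). Our use of cocategories, and Lemmas~\ref{unit} and~\ref{faces}, adapt the method of~\cite{FLK} as presented by Bourke and Gurski~\cite[\S2]{BG}. Bourke and Gurski raise the corresponding classification problem for 2-categories, and point out that the method does not suffice in two dimensions, where associativity becomes a genuine constraint~\cite[\S3]{BG}. Proposition~\ref{intervals} is a two-object version of Bergman's classification of representable endofunctors of the category of monoids~\cite[Chapter~10]{Bergman}. The internal hom of Theorem~A is modelled on the function spaces of compactly generated topology~\cite{ELS}.

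We do not classify the closed structures on virtual double categories, and Theorem~B concerns strict double categories and strict functors only.

\subsection{Outline of paper}

Section~\ref{background} fixes conventions. In Section~\ref{sec-skew} we construct the closed skew-monoidal structure, and in Section~\ref{sec-obstruction} we prove the two obstructions. The remaining sections are independent of these two. We determine the intervals in Section~\ref{sec-intervals}, construct the tensor products of double categories in Section~\ref{sec-types}, and prove that there are no others in Section~\ref{sec-classification}.

\section{Double categories, virtual double categories and closed structures}
\label{background}

\subsection{Double categories}

All our structures are small. A \emph{double category} is strict unless stated otherwise, and $\Dbl$ is the category of double categories and strict functors. Loose morphisms are horizontal and tight morphisms are vertical. We write $\odot$ for horizontal and $\vc$ for vertical composition, both in diagrammatic order. The loose morphisms and cells of $X$ form a category $X_1$ under vertical composition. A cell is \emph{globular} if its tight sides are identities.

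We denote by $\lo$, $\ti$ and $\sq = \lo \times \ti$ the free loose morphism, the free tight morphism and the free cell, and call them the \emph{shapes}. Together with the terminal object $1$, they generate $\Dbl$ under colimits.

\subsection{Virtual double categories}

A virtual double category has a category of objects and tight morphisms, a collection of loose morphisms, and cells $p_1,\dots,p_n \To p$ framed by two tight morphisms, which compose as in a multicategory~\cite{CS}. It is \emph{normal} if it has chosen loose identities. Inserting loose identities into the source then gives a bijection on cells, and we identify cells that correspond in this way. We write $\NV$ for the category of normal virtual double categories and functors preserving the chosen identities. A pseudo double category is regarded as a normal virtual double category having all loose composites. We shall use the following result.

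\begin{theorem}[{\cite[\S6.3]{Arkor}}]
\label{exponentiable}
Every pseudo double category $E$ is exponentiable in $\NV$. The exponential $X^E$ is Par\'e's virtual double category $\LaxN(E,X)$ of normal lax functors, transformations, modules and multimodulations.
\end{theorem}

In particular, transformations and modules are normal functors $\ti \times E \to X$ and $\lo \times E \to X$ respectively. We take this as the definition for an arbitrary domain.

\subsection{Closed structures}

A monoidal structure is \emph{closed} if each $-\otimes A$ has a right adjoint, and \emph{biclosed} if each $A \otimes -$ does too. Two monoidal structures are \emph{isomorphic} if the identity functor can be made strong monoidal between them. A \emph{skew-monoidal} structure~\cite{Szl} has maps $(A \otimes B) \otimes C \to A \otimes (B \otimes C)$, $I \otimes A \to A$ and $A \to A \otimes I$, not necessarily invertible, satisfying the pentagon and four unit axioms.

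Both $\Dbl$ and $\NV$ are locally presentable. A family of maps into $A$ \emph{generates} $A$ if every element of $A$ (object, morphism or cell) is a composite of elements in their images. This says that the family is jointly strongly epimorphic, so left adjoints preserve generating families.

\begin{lemma}
\label{unit}
The identity functors of $\Dbl$ and $\NV$ have no non-identity endomorphisms. The unit of a biclosed monoidal structure on either category is terminal.
\end{lemma}

\begin{proof}
Since $1$ is free on an object, an endomorphism of the identity functor fixes objects. The free structure on a morphism or a cell has at most one morphism of each kind between two objects, and at most one cell in each frame. So the endomorphism is the identity on these structures, and hence everywhere. Every endomorphism $e$ of the unit $I$ is a component of the endomorphism $e \otimes -$ of the identity functor, so $e = 1$. The unit is nonempty because $\emptyset \otimes 1 = \emptyset$. It therefore has a constant endomorphism, and so is terminal.
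\end{proof}

A terminal unit gives a projection $\pi \colon A \otimes B \to A \times B$. It also gives inclusions $A \to A \otimes B$ and $B \to A \otimes B$, one for each object of the other factor. By naturality and coherence, the associator commutes with all such projections and inclusions. We say that an element \emph{lies over} its image under a projection.

\section{A closed structure for virtual double categories}
\label{sec-skew}

Functors, transformations and modules make sense for any domain $A$; the difficulty lies in composing cells. We therefore define cells by testing on the pseudo double categories that map to $A$.

\begin{definition}
A \emph{test} for $A \in \NV$ is a normal functor $E \to A$ from a countable pseudo double category. For $X \in \NV$, the normal virtual double category $[A,X]$ has the normal functors $A \to X$, transformations and modules as its objects, tight morphisms and loose morphisms. A cell assigns to each test $E \to A$ a cell of $\LaxN(E,X)$ with the restricted frame, compatibly with restriction along maps of tests. Composition and loose identities are inherited from the $\LaxN(E,X)$.
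\end{definition}

The tests form an essentially small category. To describe the left adjoint of $[A,-]$, let $\sk W \subseteq W$ be generated by the tight and loose morphisms of $W$. Its only cells are the identity cells on loose morphisms and on tight morphisms. We make two observations.

First, a composable configuration of cells in $\sk W$ involves either a single loose morphism or a chain of tight morphisms. A normal functor $\sk W \times A \to X$ is thus an assignment of functors, transformations and modules to the objects, tight morphisms and loose morphisms of $W$, preserving identities and tight composition.

Second, the underlying tight category and loose reflexive graph of a colimit in $\NV$ are the colimits of the underlying ones. Indeed, the functor that forgets cells has a right adjoint, which puts one cell in every frame.

\begin{theorem}
\label{skew}
The functor $[A,-]$ has a left adjoint $-\skt A$, and $(\NV, \skt, 1)$ is a skew-monoidal category with invertible unitors. If $A$ is a pseudo double category, then $W \skt A \cong W \times A$ and $[A,X] \cong \LaxN(A,X)$.
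\end{theorem}

\begin{proof}
By Theorem~\ref{exponentiable} and the first observation, a normal functor $W \to [A,X]$ comprises a normal functor $\sk W \times A \to X$ and a compatible family of normal functors $W \times E \to X$ indexed by the tests, agreeing with it on each $\sk W \times E$. So the left adjoint is the pushout $W \skt A$ of
\[
\operatorname{colim}_E\,(W \times E) \longleftarrow \operatorname{colim}_E\,(\sk W \times E) \longrightarrow \sk W \times A.
\]
Call the maps from $W \times E$ and $\sk W \times A$ to $W \skt A$ its \emph{charts}. By the second observation, $\sk(W \skt A) = \sk(W \times A)$, which is contained in $\sk W \times \sk A$.

If $A$ is a pseudo double category, it is the directed union of its countable sub-pseudo double categories, and every test factors through one of these. Hence $\operatorname{colim}_E (W \times E) = W \times A$, and likewise for $\sk W$. This proves the last assertion. In particular $W \skt 1 \cong W$. Also $1 \skt A \cong A$, since $\sk 1 = 1$.

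We define the associator. Let $E \to A$ and $E' \to B$ range over tests. Since $E'$ is exponentiable, $(W \skt A) \times E'$ is the colimit of the products of $E'$ with the diagram defining $W \skt A$. So $(W \skt A) \skt B$ is glued from
\[
W \times E \times E', \qquad \sk W \times A \times E', \qquad \sk(W \times A) \times B.
\]
Map the first to $W \skt (A \skt B)$ by the chart belonging to the test $E \times E' \to A \times E' \to A \skt B$. Map the other two to the chart $\sk W \times (A \skt B)$, using the charts $A \times E'$ and $\sk A \times B$ of $A \skt B$ respectively. The first two maps agree on $\sk W \times E \times E'$, and the last two on $\sk(W \times A) \times E'$. They therefore define a natural map $(W \skt A) \skt B \to W \skt (A \skt B)$.

In the same way, $((W \skt A) \skt B) \skt C$ is generated by
\[
W \times E \times E' \times E'', \quad \sk W \times A \times E' \times E'', \quad \sk(W \times A) \times B \times E'', \quad \sk(W \times A \times B) \times C.
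\]
On the first, both sides of the pentagon are the chart belonging to the test $E \times E' \times E'' \to A \skt (B \skt C)$. On the others, both sides factor through $\sk W \times (A \skt (B \skt C))$, by the iterated charts $A \times (E' \times E'')$, $\sk A \times (B \times E'')$ and $\sk A \times (\sk B \times C)$ respectively. So the pentagon commutes. When one of its arguments is $1$, the associator is the identity on charts, which gives the unit axioms.
\end{proof}

\begin{remark}
For general $A$, the cells of $[A,X]$ are only required to respect those cells of $A$ that come from tests. On the other hand, suppose that a construction functorial in $A$ has the same objects, tight morphisms and loose morphisms as $[A,X]$, and agrees with $\LaxN$ on pseudo double categories. Restriction to tests then gives a canonical comparison from it to $[A,X]$.
\end{remark}

\section{Obstructions to associativity}
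\label{sec-obstruction}

We now show that the associator cannot be made invertible by any other choice of cells. Write $C_n$ for the free normal virtual double category on a globular $n$-ary cell. The generating cells of $C_2$ and $C_3$ are denoted $r_1,r_2 \To r$ and $r_0,r_1,r_2 \To r$.

We shall repeatedly analyse a cell $z$ that is a composite of cells from a given generating family. Such a composite is indexed by a planar tree, whose vertices we call \emph{pieces}. Each input or output of a piece is the target of a partial composite, whose source is a consecutive substring of the source of $z$. In a product of copies of $\lo$, $C_2$ and $C_3$, all nullary and unary cells are identities. So a binary cell of such a product that is a composite of pieces is itself one of the pieces.

\begin{theorem}
\label{no-monoidal}
There is no closed monoidal structure on $\NV$ for which the objects and loose morphisms of the internal hom from $A$ to $X$ are the normal functors $A \to X$ and the modules between them, naturally in $A$ and $X$.
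\end{theorem}

\begin{proof}
The hypothesis gives natural isomorphisms $1 \otimes A \cong A$ and $\theta \colon \lo \times A \cong \lo \otimes A$, compatible with the endpoints of $\lo$. The unit $I$ is terminal, since $I \cong 1 \otimes I \cong 1$. The natural endomorphism $\pi\theta$ of $\lo \times A$ fixes objects, so it is the identity by the argument of Lemma~\ref{unit}. Thus $\pi \colon \lo \otimes A \to \lo \times A$ is always invertible. By associativity, so is $\pi \colon \lo^3 \otimes C_3 \to \lo^3 \times C_3$.

Now $\lo^3$ is generated by maps from $C_2$, and $-\otimes C_3$ is a left adjoint. So $\lo^3 \times C_3$ is generated by images of $C_2 \times C_3$. Let $e_0,e_1,e_2$ be a path of edges across the cube $\lo^3$, with composite $e$, and consider the cell
\[
(e_0,r_0),\ (e_1,r_1),\ (e_2,r_2) \To (e,r).
\]
In any decomposition of it, one piece has the generating cell of $C_3$ as its second component. The inputs of this piece are the three displayed loose morphisms, because unary cells are identities. Its first component thus has three non-identity inputs, and so does not come from $C_2$. This is a contradiction.
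\end{proof}

For the rest of the section, let $\otimes$ be a biclosed monoidal structure on $\NV$. Write $A * B \subseteq A \times B$ for the sub-virtual double category generated by the image of $\pi$. This is a subfunctor of the product, with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item If the $A_i$ generate $A$ and the $B_j$ generate $B$, then the $A_i * B_j$ generate $A * B$.
\item $(A * B) * C = A * (B * C)$ inside $A \times B \times C$.
\end{enumerate}
The first holds for $\otimes$, and hence for $*$. For the second, $A \otimes B$ generates $A * B$, so both sides are generated by the image of the triple tensor product.

Let $U$ be freely generated by globular cells $\gamma \colon r_0,r_1,r_2 \To r$ and $\nu \colon () \To r_0$. It is generated by $C_3$ and $C_0$, and substituting $\nu$ into $\gamma$ gives a map $C_2 \to U$. Observe that a cell of $U$ or $C_3$ whose source contains exactly one of $r_1$ and $r_2$ is an identity.

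\begin{lemma}
\label{diagonal}
The cell $(r_1,r_1),(r_2,r_2) \To (r,r)$ does not belong to $C_2 * C_2$.
\end{lemma}

\begin{proof}
Suppose that it does. Decompose its image in $U * U$ using (i), and consider the piece whose first component is $\gamma$. By the observation, it has $(r_1,r_1)$ and $(r_2,r_2)$ among its inputs. So its second component is $\gamma$ too. Hence $C_3 * C_3$ contains a cell with target $(r,r)$ whose source is $(r_1,r_1),(r_2,r_2)$ preceded by one of
\[
(1,r_0),(r_0,1); \qquad (r_0,r_0); \qquad (r_0,1),(1,r_0).
\]
Exchanging the roles of the factors if necessary, we may assume that it is one of the first two.

Let $T$ be freely generated by globular cells $r_1,r_2 \To u$ and $r_0,u \To r$. Their composite gives a map $C_3 \to T$. Decompose the image of our cell in $T * C_3$, and consider the piece whose first component is $r_1,r_2 \To u$. Again by the observation, its second component has $r_1$ and $r_2$ as inputs, and so also has $r_0$ as an input. The substring above this piece therefore contains the entry with second component $r_0$, as well as the entry $(r_1,r_1)$. Being consecutive, it contains the entry with first component $r_0$. But $T$ has no cell with target $u$ and $r_0$ in its source.
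\end{proof}

\begin{theorem}
\label{no-action}
No cell of $\lo \otimes \lo$ lies over $(p,1),(1,p) \To (p,p)$ or over $(1,p),(p,1) \To (p,p)$, where $p$ generates $\lo$.
\end{theorem}

\begin{proof}
By reversing the tensor product, it suffices to treat the first cell, which we call $\kappa$. Suppose that $\kappa \in \lo * \lo$. Note that $\lo * \lo$ is generated by maps from $C_2$.

Applying functoriality to the loose morphism $(p,p)$ of $\lo * \lo$, we see that $(\lo * \lo) * \lo$ contains $(p,p,1),(1,1,p) \To (p,p,p)$. By (ii) this binary cell belongs to $\lo * (\lo * \lo)$. By (i) it comes from $\lo * C_2$, necessarily along $\kappa \colon C_2 \to \lo * \lo$. So $\lo * C_2$ contains
\[
\lambda \colon (p,r_1),(1,r_2) \To (p,r).
\]
Decompose the image of $\lambda$ in $\lo * U$. The piece whose second component is $\gamma$ has $(p,r_1)$ as an input. So $\lo * C_3$ contains $(1,r_0),(p,r_1),(1,r_2) \To (p,r)$. Applying the map $C_3 \to C_2$ that sends the last input to an identity, we find that $\lo * C_2$ also contains
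\[
\rho \colon (1,r_1),(p,r_2) \To (p,r).
\]
Regard $\rho$ as a map $C_2 \to \lo * C_2$. The image of $\lambda$ under the induced map $\lo * C_2 \to \lo * (\lo * C_2)$ is
\[
(p,1,r_1),(1,p,r_2) \To (p,p,r).
\]
By (ii) this binary cell belongs to $(\lo * \lo) * C_2$. By (i) it comes from $C_2 * C_2$, necessarily along $\kappa$. Its preimage is the cell excluded by Lemma~\ref{diagonal}.
\end{proof}

\section{Intervals}
\label{sec-intervals}

We turn to strict double categories. A lax transformation has a structure cell at each morphism, and a pseudo transformation has a cell together with its inverse. The following notion, a kind of cocategory (cf.~\cite{Warren}), describes every such pattern of cells that can be composed.

\begin{definition}
An \emph{interval} is a category $H$ whose objects are $a$ and $b$, possibly equal, together with a coassociative and counital functor $\mu \colon H \to H \vee H$ preserving the endpoints. Here $H \vee H$ is obtained by gluing $b$ in a first copy of $H$ to $a$ in a second. Counitality means that collapsing either copy to a point turns $\mu$ into the identity. The interval is \emph{proper} if $a \neq b$.
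\end{definition}

An \emph{$H$-morphism} $e \sqto e'$ in a category is a functor from $H$ sending $a$ to $e$ and $b$ to $e'$. These compose using $\mu$, and the constant functors are the identities. An \emph{$H$-cell} between parallel loose morphisms of a double category is an $H$-morphism in the category of globular cells. Since the formation of $H$-morphisms preserves products, $H$-cells can be composed by $\odot$ and satisfy the interchange law.

\begin{example}
The \emph{classical} intervals are the \emph{strict} interval $1$, the \emph{lax} interval $\{a \to b\}$, the \emph{oplax} interval $\{a \leftarrow b\}$ and the \emph{pseudo} interval $\{a \cong b\}$. There is also the \emph{discrete} interval $\{a,b\}$. Each has a unique $\mu$. We call an interval \emph{weak} if it is proper and not discrete.
\end{example}

Following Bergman, we use the name \emph{E-system} for a pair of sets $I^+$ and $I^-$ with a relation $E \subseteq (I^+ \times I^-) \cup (I^- \times I^+)$, such that $(u,v) \in E$ and $(v,w) \in E$ imply $u = w$. An E-system presents a category, with generators $a \to b$ indexed by $I^+$, generators $b \to a$ indexed by $I^-$, and relations $uv = 1$ for $(u,v) \in E$. Using superscripts to indicate copies, put $\mu(u) = u^1u^2$ for $u \in I^+$ and $\mu(v) = v^2v^1$ for $v \in I^-$. This respects the relations and defines a proper interval.

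\begin{proposition}
\label{intervals}
This construction is a bijection between isomorphism classes of E-systems and of proper intervals.
\end{proposition}

\begin{proof}
Let $H$ be a proper interval, and write $\mu_n \colon H \to H \vee \dots \vee H$ for the map to $n$ copies. As in a free product of monoids, each arrow of the codomain is uniquely a composite of non-identity \emph{syllables}, consecutive ones lying in adjacent copies. If $w$ is not an identity, then $\mu(w)$ has syllables in both copies, by counitality. Replacing each syllable $w$ of one copy by $\mu(w)$ turns the normal form of $\mu_n$ into that of $\mu_{n+1}$.

Consider $\mu_3(w)$. It arises from $\mu(w)$ by expanding either copy, so no syllable of copy 2 has both its neighbours in copy 3, or both in copy 1. Hence each of the syllables $u_1,\dots,u_k$ of copy 2 runs between $a$ and $b$. Collapsing copies 1 and 3 gives $w = u_1 \cdots u_k$. Expanding copy 1 shows that $\mu_4(w)$ has exactly $k$ syllables in copy 3, and expanding copy 3 shows that it has exactly $k$ in copy 2. Expanding copy 2, we conclude that each $\mu(u_i)$ has exactly one syllable in each copy. Both syllables equal $u_i$, by counitality. Call an arrow between $a$ and $b$ with this property \emph{primitive}. We have shown that the primitive arrows generate $H$.

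The primitive arrows form an E-system, in which $E$ consists of the pairs composing to an identity. Call a composable word $u_1 \cdots u_k$ of primitive arrows \emph{reduced} if no consecutive pair is in $E$. For such a word, the syllables of $\mu_3(u_1 \cdots u_k)$ in copy 2 are exactly $u_1,\dots,u_k$. So distinct reduced words are distinct arrows, and the E-system presents $H$.

Conversely, the axiom for an E-system says that the rewriting rules $uv \mapsto 1$ are confluent. So the reduced words are normal forms in the presented interval. The same computation of $\mu_3$ shows that its primitive arrows are just the generators, and we recover the E-system.
\end{proof}

In particular, a weak interval has an arrow between $a$ and $b$ in at least one direction.

\section{Tensor products of double categories}
\label{sec-types}

\subsection{Types and bimaps}

\begin{definition}
A \emph{type} $\tau$ comprises two intervals $H$ and $V$, each proper or strict; two sets $Q$ and $R$ of \emph{labels}; and four \emph{naturality sets} $Q_H, Q_V \subseteq Q$ and $R_H, R_V \subseteq R$. We require that $Q_H = R_H = \emptyset$ unless $H$ is classical, and that $Q_V = R_V = \emptyset$ unless $V$ is classical.
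\end{definition}

There are two symmetries. \emph{Transposition} exchanges loose and tight; it exchanges $H$ with $V$, and $Q$ with $R$. \emph{Reversal} exchanges the two variables; it exchanges $Q$ with $R$, and the endpoints of each interval.

\begin{definition}
\label{bimap}
A \emph{bimap} $F \colon A, B \to X$ of type $\tau$ comprises the following data.
\begin{enumerate}[label=(B\arabic*)]
\item Functors $F(-,y) \colon A \to X$ and $F(x,-) \colon B \to X$, for objects $x \in A$ and $y \in B$, that agree on objects.
\item For loose morphisms $p \colon x \to x'$ in $A$ and $q \colon y \to y'$ in $B$, an $H$-cell
\[
F(p,q) \colon F(p,y) \odot F(x',q) \sqto F(x,q) \odot F(p,y').
\]
Transposing, for tight morphisms $f$ in $A$ and $g$ in $B$, a $V$-cell $F(f,g)$.
\item For $j \in R$, a tight morphism $f \colon x \to x'$ in $A$ and a loose morphism $q \colon y \to y'$ in $B$, a cell $F_j(f,q)$ from $F(x,q)$ to $F(x',q)$ with sides $F(f,y)$ and $F(f,y')$. Transposing, for $i \in Q$, loose $p$ in $A$ and tight $g$ in $B$, a cell $F_i(p,g)$.
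\end{enumerate}
These are subject to the following laws.
\begin{enumerate}[label=(B\arabic*),resume]
\item Each family in (B2) and (B3) preserves identities and composites in each variable. For instance, $F(p \odot p', q)$ is the composite of the $H$-cells $F(p,y) \odot F(p',q)$ and $F(p,q) \odot F(p',y')$.
\item Let $j \in R_H$, let $\alpha$ be a cell of $A$ from $p$ to $p'$ with sides $f$ and $f'$, and let $q \colon y \to y'$ be a loose morphism of $B$. Then
\[
\alpha^j_a := F(\alpha,y) \odot F_j(f',q), \qquad \alpha^j_b := F_j(f,q) \odot F(\alpha,y')
\]
are the components of a natural transformation $F(p,q) \To F(p',q)$ between functors $H \to X_1$. (For strict $H$, this says that $\alpha^j_a = \alpha^j_b$.) The reversed law holds for $Q_H$, the transposed law for $Q_V$, and the reversed transposed law for $R_V$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{bifunctor}
Bimaps of type $\tau$ are classified by a functor $\otimes_\tau$, which has unit $1$ and has a right adjoint in each variable.
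\end{lemma}

\begin{proof}
Definition~\ref{bimap} is a presentation of $A \otimes_\tau B$ by generators and relations. A bimap $1, B \to X$ or $B, 1 \to X$ is a functor $B \to X$.

Let $[B,X]_\tau$ have as objects the functors $B \to X$, and as loose morphisms, tight morphisms and cells the bimaps from $(\lo,B)$, $(\ti,B)$ and $(\sq,B)$ to $X$. Compose them by the formulae (B4) for the first variable. The composites satisfy (B4) in the second variable, by interchange for cells, $H$-cells and $V$-cells. They satisfy (B5) because natural transformations between $H$-cells are closed under three operations: vertical composition; horizontal composition with a fixed cell; and composition along $\mu$, when they agree at the middle object. The same holds for $V$-cells.

Morphisms of $[B,X]_\tau$ compose associatively and unitally because $H$-cells and $V$-cells do. A cell is determined by its frame and its components at the objects of $B$, so the laws for cells follow from those in $X$. By construction, a functor $A \to [B,X]_\tau$ is a bimap $A, B \to X$. Reversal gives the other adjoint.
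\end{proof}

\subsection{Associativity}

\begin{definition}
\label{list}
A type is \emph{admissible} if it is of one of the following three kinds.
\begin{enumerate}
\item \emph{Natural}: $H$ and $V$ are classical, $Q$ and $R$ are singletons, and all naturality sets are nonempty. There are sixteen of these.
\item \emph{Exceptional}: $(H,V)$ is (strict, strict), (strict, discrete) or (discrete, strict), and $(|Q|,|R|)$ is $(1,1)$, $(1,0)$ or $(0,1)$. The naturality sets belonging to a strict interval are the whole of $Q$ and $R$. We exclude the one such type that is natural, leaving eight.
\item \emph{Unnatural}: all naturality sets are empty, and either $H$ and $V$ are both proper, or $Q = R = \emptyset$.
\end{enumerate}
\end{definition}

The natural type with $H$ and $V$ strict gives the cartesian product, and that with $H$ and $V$ pseudo gives B\"ohm's product. The unnatural type with $H$ and $V$ discrete and no labels gives the funny tensor product.

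A \emph{trimap} $A,B,C \to X$ comprises families of bimaps $F(-,-,z)$, $F(-,y,-)$ and $F(x,-,-)$ that agree on their common restrictions. A functor $(A \otimes_\tau B) \otimes_\tau C \to X$ is a bimap $A,B \to [C,X]_\tau$. Equations between cells of $[C,X]_\tau$ are checked componentwise, so such a bimap is a trimap satisfying further conditions. These say that the data (B2) and (B3) of $F(-,-,z)$ form cells of $[C,X]_\tau$ as $z$ varies; for a strict interval, they say that two morphisms of $[C,X]_\tau$ are equal. Each condition involves one morphism from each of $A$, $B$ and $C$, and is an equation between the faces of the cube that they span. We call these the \emph{left equations}. In the same way, a functor $A \otimes_\tau (B \otimes_\tau C) \to X$ is a trimap satisfying the \emph{right equations}.

\begin{proposition}
\label{associative}
The left and right equations are equivalent for all $A,B,C \in \{\lo,\ti\}$ and all $X$ if and only if $\tau$ is admissible. In this case, $\otimes_\tau$ is a biclosed monoidal structure.
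\end{proposition}

\begin{proof}
Up to symmetry, there are three cubes to consider.

In the cube $(\lo,\lo,\lo)$, there are no equations if $H$ is strict. Suppose that $H$ is proper. There are no left equations if $R_H = \emptyset$. Otherwise $H$ is classical, and they say that the hexagon formed by the six $H$-cells commutes. The same holds for the right equations, with $Q_H$ in place of $R_H$. The hexagon need not commute: take the double category with one object, only identity morphisms and cells $\mathbb Z$, and make exactly one face nonzero.

In the cubes $(\lo,\lo,\ti)$ and $(\lo,\ti,\lo)$, two opposite faces carry $H$-cells, and the other four carry labelled cells. Choose a label for each of these two pairs of opposite faces, say $i$ and $i'$. Composing adjacent faces by $\odot$ gives two cells. Let $N(i,i')$ be the statement that they form a natural transformation between the two $H$-cells. It is vacuous if $H$ is discrete. Reading off (B5), the equations are as follows.
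\[
\begin{array}{c|l|l}
 & \text{left equations} & \text{right equations} \\ \hline
(\lo,\lo,\ti),\ H \text{ proper} & N(i,i) \text{ for } i \in Q_V & N(i,i') \text{ for } i \in Q_H,\ i' \in Q \\
(\lo,\lo,\ti),\ H \text{ strict} & N(i,i) \text{ for } i \in Q & N(i,i') \text{ for } i \in Q_H,\ i' \in Q \\
(\lo,\ti,\lo) & N(i,j) \text{ for } i \in Q,\ j \in R_H & N(i,j) \text{ for } i \in Q_H,\ j \in R
\end{array}
\]
For the first entry, each arrow of $H$ gives a globular cell. The $V$-cells at its sides are constant, so (B5) for $Q_V$ says that its two components are equal. These equalities together form $N(i,i)$. The second left entry expresses the equality of two loose morphisms of $[C,X]_\tau$, which involves every label in $Q$.

If $H$ is not discrete, the statements $N(i,i')$ are independent. To see this, take the double category with one object, only identity morphisms, and cells the multiplicative monoid $\{0,1\}$. Make the $H$-cells constant. Assign $1$ to three of the four cells in $N(i,i')$, and $0$ to every other labelled cell. Then $N(i,i')$ fails and all the others hold.

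The left and right equations are therefore equivalent precisely when the following conditions and their transposes hold, where $Z$ stands for each of $Q$ and $R$.
\begin{enumerate}[label=(C\arabic*)]
\item If $H$ is proper, then $Q_H$ and $R_H$ are both empty or both nonempty.
\item If $H$ is weak, then either $Z_H = Z_V = \emptyset$, or $Z = Z_H = Z_V$ is a singleton.
\item If $H$ is strict, then $Z = Z_H$ has at most one element.
\item If $H$ is not discrete, then $Q \times R_H = Q_H \times R$.
\end{enumerate}
Admissible types satisfy these by inspection. Conversely, suppose that they hold. If all naturality sets are empty, then $\tau$ is unnatural by (C3). So suppose that some naturality set is nonempty. If $H$ is weak, then (C2) and (C1) show that all of them are nonempty and that $Q$ and $R$ are singletons, so $\tau$ is natural. The same applies if $V$ is weak. Otherwise each interval is strict or discrete, at least one is strict, and (C3) shows that $\tau$ is exceptional or natural.

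For admissible $\tau$, the two bracketings thus classify the same trimaps for all $A$, $B$ and $C$. This defines the associator. A functor out of an iterated tensor product is determined by its restrictions to pairs of variables, and the associator acts as the identity on these. So the pentagon and triangle axioms hold.
\end{proof}

\section{The classification}
\label{sec-classification}

Throughout this section, $\otimes$ is a biclosed monoidal structure on $\Dbl$. We shall extract a type from it, and show that the type determines it.

\subsection{Faces}

The \emph{faces} of $\lo$ and $\ti$ are their endpoints, and the faces of $\sq$ are its four edges. For shapes $A$ and $B$, the faces of $A \otimes B$ are the $A_0 \otimes B$ and $A \otimes B_0$, for faces $A_0$ and $B_0$. They are retracts of $A \otimes B$. An element that belongs to no face is \emph{interior}.

Each pair of opposite faces of a shape $A$ determines a \emph{cocomposition} $A \to A \vee A$, into two copies of $A$ glued along a face. Collapsing either copy onto that face gives back the identity. This structure is preserved by $-\otimes B$ and $B \otimes -$.

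\begin{lemma}
\label{faces}
Let $A$ and $B$ be shapes.
\begin{enumerate}
\item An element of $A \otimes B$ lying over a face $A_0$ of $A$ belongs to $A_0 \otimes B$.
\item $\sq \otimes B$ is generated by its faces.
\item Every loose morphism of $\lo \otimes \lo$ is a composite of loose morphisms in faces.
\end{enumerate}
The reversed and transposed statements also hold, and all of them hold equally for each $\otimes_\tau$.
\end{lemma}

\begin{proof}
Apply a cocomposition to an element $z$, and write the result as a composite of pieces from the two copies of $A \otimes B$. Collapsing one copy expresses $z$ as a composite of the pieces from the other copy and of elements of a face.

For (1), use the cocomposition of $A$ that has $A_0$ as an end. All pieces lie over the corresponding end of $A \vee A$, so they belong to the same copy. Collapse that copy.

For (2), use a cocomposition of $B$. At most one piece lies over the generating cell of $\sq$, and the others belong to faces by (1). Collapse the copy that contains this piece. The proof of (3) is the same, since at most one piece lies over the generator of the first factor.

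We have used only the unit and the preservation of colimits.
\end{proof}

It follows that $\lo \otimes \lo$ consists of a square of loose morphisms together with a category $H$ of interior loose morphisms and globular cells. The objects of $H$ are the two paths across the square, which may coincide. We let $a$ be the path that moves first in the first variable, and $b$ the other. Transposing, $\ti \otimes \ti$ gives a category $V$. Similarly, $\lo \otimes \ti$ and $\ti \otimes \lo$ each consist of a frame together with a set of interior cells, which we call $Q$ and $R$ respectively.

A pair of morphisms in double categories $A$ and $B$ induces a functor from one of these four tensor products to $A \otimes B$. This gives data (B1)--(B3) with values in $A \otimes B$, natural in $A$ and $B$.

\begin{lemma}
$H$ and $V$ are intervals, and these data satisfy \textup{(B4)}.
\end{lemma}

\begin{proof}
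The double category $(\lo \vee \lo) \otimes \lo$ consists of two copies of $\lo \otimes \lo$ glued along an edge, and its hom-category between the extreme objects is $H \vee H$. So cocomposition in the first variable makes $H$ an interval, and (B4) holds in that variable. The second variable gives another interval structure, and we must show that the two agree.

Let $\xi \colon e \sqto e'$ and $\xi' \colon e' \sqto e''$ be $H$-morphisms in a category $K$. Let $\Sigma K$ be the double category with objects $0$ and $1$, only identity tight morphisms, and $K$ as its hom-category from $0$ to $1$. Define a functor $(\lo \vee \lo) \otimes (\lo \vee \lo) \to \Sigma K$ as follows. Send the object $(m,n)$ to $0$ if $m + n \le 2$, and to $1$ otherwise. Send the squares with initial vertices $(1,0)$ and $(0,1)$ to $\xi$ and $\xi'$, and make the other two constant. Restricting along the two cocompositions, in either order, gives the composite of $\xi$ and $\xi'$ for either interval structure. These composites agree, and hence so do the structures.

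Either cocomposition of $\lo \otimes \ti$ sends $i \in Q$ to a composite of an interior cell $i_1$ of one copy and an interior cell $i_2$ of the other. Collapsing gives $i_1 = i = i_2$, which is (B4) for $Q$. Identities are preserved by naturality of the projections. The rest follows by symmetry.
\end{proof}

\subsection{Naturality}

Let $\alpha$ be the generating cell of $\sq$. A \emph{word} is an expression
\[
h \vc \alpha^j_c \vc h' \qquad (j \in R,\ c \in \{a,b\}),
\]
where $h$ and $h'$ are arrows in the top and bottom copies of $H$ in $\sq \otimes \lo$, and $\alpha^j_c$ is as in (B5). We call $j$ its \emph{label} and $c$ its \emph{position}. We regard the two positions as distinct symbols even when $a = b$.

Every interior element of $\sq \otimes \lo$ is the value of a word. Indeed, by Lemma~\ref{faces} it is a cell, and a composite of cells in faces. In a vertical factorisation of an interior cell, one factor is interior and the other lies in a copy of $H$. In a horizontal factorisation, either one factor is an identity, or the composite is some $\alpha^j_c$. Words with equal values have equal labels, as we see by projecting to $\ti \otimes \lo$.

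Let $R_H$ be the set of labels $j$ for which some equation
\begin{equation}
\label{relation}
h \vc \alpha^j_a \vc h' = k \vc \alpha^j_b \vc k'
\end{equation}
holds in $\sq \otimes \lo$. Define $Q_H$, $Q_V$ and $R_V$ symmetrically. The next lemma is our first use of associativity.

\begin{lemma}
\label{rigid}
The interval $H$ is proper or strict. If $R_H$ is nonempty, then $H$ is classical, and for each $j \in R_H$ the equation \eqref{relation} is equivalent to \textup{(B5)}.
\end{lemma}

\begin{proof}
Let $\max \colon \lo \times \lo \to \lo$ be the functor taking the maximum of two objects, and consider
\[
G \colon (\lo \otimes \lo) \otimes \lo \cong \lo \otimes (\lo \otimes \lo) \xrightarrow{\ 1 \otimes (\max \circ \pi)\ } \lo \otimes \lo.
\]
On the two faces where the second or third variable is $0$, this is the identity. On the other four faces it factors through $\lo$. Let $q$ generate the third factor. By (B4), the $H$-cell $G(a,q)$ is the identity functor of $H$, while $G(b,q)$ is constant at $b$. If $a = b$, then these coincide, so $H$ is strict.

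Suppose now that $H$ is proper and that \eqref{relation} holds. Each arrow $\gamma$ of $H$ is a globular cell of $\lo \otimes \lo$, so we may transport \eqref{relation} along $G \circ (\gamma \otimes 1) \colon \sq \otimes \lo \to \lo \otimes \lo$. This functor sends $\alpha^j_a$ to $\gamma$ and $\alpha^j_b$ to $1_b$. It acts on the top and bottom copies of $H$ as $G(\operatorname{dom}\gamma, q)$ and $G(\operatorname{cod}\gamma, q)$.

If $\gamma$ is an endomorphism of $b$, then both of these are constant, so $\gamma = 1_b$. Using $\min$ in place of $\max$ shows likewise that $a$ has no non-identity endomorphisms. So if $H$ has arrows in both directions between $a$ and $b$, it is the pseudo interval. If it has arrows only from $a$ to $b$, then \eqref{relation} reads $\alpha^j_a \vc h' = k \vc \alpha^j_b$. Transporting this along any $\gamma \colon a \to b$ gives $\gamma = k$, so $H$ is the lax interval. If it has arrows only from $b$ to $a$, then \eqref{relation} reads $h \vc \alpha^j_a = \alpha^j_b \vc k'$. Transporting gives $\gamma = k'$, so $H$ is the oplax interval. Finally, $H$ cannot be discrete, since the two sides of \eqref{relation} would have different frames.

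For the strict, lax and oplax intervals, \eqref{relation} is exactly (B5). For the pseudo interval, it becomes (B5) after composing with isomorphisms.
\end{proof}

We have now attached a type $\tau$ to $\otimes$, together with a natural comparison $\phi \colon A \otimes_\tau B \to A \otimes B$. It remains to exclude equations between words in the same position. We do this by conjugating with transformations that kill the generating cell.

\begin{lemma}
\label{comparison}
$\phi$ is invertible whenever $A$ or $B$ is $\lo$ or $\ti$.
\end{lemma}

\begin{proof}
It is invertible when both are, by construction. By symmetry and preservation of colimits, it suffices to treat $\sq \otimes \lo$. Here $\phi$ is surjective and is bijective on faces. For each label in $R_H$, the law (B5) leaves at most one cell with that label in each frame. So it remains to show that two words with a label $j \notin R_H$ that are equal in $\sq \otimes \lo$ are equal in $\sq \otimes_\tau \lo$.

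Let $\tau_0$ be $\tau$ with all naturality sets empty, and let $F \colon \sq, \lo \to P$ be the universal bimap of type $\tau_0$. Form $P^+$ by adjoining to each frame of $P$ a new cell $0$, and declaring any composite involving such a cell to be $0$. This is a double category containing $P$. Call a $\tau_0$-bimap $\sq, \lo \to P^+$ \emph{good} if it factors through $\sq \otimes \lo$. Equivalently, it gives the same value to any two words that are equal in $\sq \otimes \lo$. Good bimaps are closed under composition in the second variable, by the cocomposition of $\lo$.

We define three bimaps $F^-$, $F^0$ and $F^+$. In each, the cells (B3) with label other than $j$ on the two tight edges of $\sq$ are $0$.
\begin{itemize}
\item $F^0$ otherwise agrees with $F$, except that the two cells $F(\alpha,0)$ and $F(\alpha,1)$ are replaced by $0$.
\item $F^-$ has identity loose morphisms in the second variable, constant $H$-cells, and identity cells with label $j$. Its values at $(\alpha,0)$ and $(\alpha,1)$ are $F(\alpha,0)$ and the zero cell in the same frame.
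\item $F^+$ is defined like $F^-$, with values the zero cell and $F(\alpha,1)$.
\end{itemize}
The bimap $F^0$ sends every word to $0$, so it is good. The value of a word under $F^-$ or $F^+$ is $0$ if its label is not $j$, and otherwise depends only on its position. Since $j \notin R_H$, equal words with label $j$ have the same position. So $F^-$ and $F^+$ are good too.

The composite of $F^-$, $F^0$ and $F^+$ is therefore good, and it agrees with $F$ on words with label $j$. So such words, if equal in $\sq \otimes \lo$, are equal in $P$, and hence in its quotient $\sq \otimes_\tau \lo$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{classification}
The assignment $\tau \mapsto \otimes_\tau$ is a bijection between isomorphism classes of admissible types and isomorphism classes of biclosed monoidal structures on $\Dbl$.
\end{theorem}

\begin{proof}
Admissible types give biclosed monoidal structures by Proposition~\ref{associative}. Conversely, let $\tau$ be the type attached to $\otimes$. By Lemma~\ref{comparison}, $\phi$ identifies the triple products of $\lo$ and $\ti$ for $\otimes_\tau$ and for $\otimes$, in either bracketing. The associator of $\otimes$ commutes with the inclusions of faces, so the left and right equations are equivalent. Hence $\tau$ is admissible.

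The comparison $\phi$ commutes with the unitors. It commutes with the associators too, since a functor out of $(A \otimes_\tau B) \otimes_\tau C$ is determined by its trimap. To prove that it is invertible, it remains to treat $\sq \otimes \sq$.

Suppose first that $Q$ is nonempty. Then $\sq$ is a retract of $\lo \otimes \ti$, so $\phi_{\sq,\sq}$ is a retract of $\phi_{\lo \otimes \ti, \sq}$. By associativity, the latter is isomorphic to the comparison $\lo \otimes_\tau (\ti \otimes_\tau \sq) \to \lo \otimes (\ti \otimes \sq)$, which is invertible by Lemma~\ref{comparison}.

Suppose instead that $Q$ is empty. An interior element of $\sq \otimes \sq$ would project to an interior cell of $\lo \otimes \ti$, so there are none. The same holds for $\sq \otimes_\tau \sq$. Both are thus the unions of their faces, and $\phi$ is bijective on these.

Finally, isomorphic types give isomorphic structures, and the type attached to a structure is invariant under isomorphism. The type attached to $\otimes_\tau$ is $\tau$. Indeed, $H$, $V$, $Q$ and $R$ are recovered directly from Definition~\ref{bimap}. The labels in a naturality set satisfy \eqref{relation}. Any other label violates it in a bimap to the double category with cells $\{0,1\}$: give that label the value $1$ and all others the value $0$, make the $H$-cells constant, and send the two copies of $\alpha$ to $0$ and $1$.
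\end{proof}

\begin{corollary}
\label{bohm}
There is a proper class of non-isomorphic closed symmetric monoidal structures on $\Dbl$. On the other hand, consider the biclosed monoidal structures for which neither $\lo \otimes \lo$ nor $\ti \otimes \ti$ is a commutative square, and for which $\sq \otimes \lo$ is not freely generated by its faces. There are exactly nine of these, and B\"ohm's is the only one that admits a braiding.
\end{corollary}

\begin{proof}
Take $H$ and $V$ discrete, and let $Q = R$ be any set. This unnatural type equals its reversal, and exchanging the variables of a bimap defines a symmetry.

For the second assertion, the hypotheses say that $H$ and $V$ are proper and that $R_H$ is nonempty. The type is therefore natural, with $H$ and $V$ each lax, oplax or pseudo. A braiding gives an isomorphism between a structure and its reversal, so it forces $H$ and $V$ to be pseudo. This type equals its reversal, and so is symmetric.
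\end{proof}

\end{document}
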